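\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{ruledef}{Rule}
\newcommand{\pos}[1]{\left(#1\right)_{+}}
\newcommand{\eps}{\varepsilon}
\newcommand{\SBL}{\textnormal{\textsc{StagedBlockerLottery}}}

\title{\textbf{How Fair Can Pairwise Non-Manipulable Tournament Rules Be?}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A tournament rule selects a random winner from the results of a round robin among $n$ teams. It is $2$-non-manipulable for $\lambda$ ($2$-NM$_\lambda$) if two teams that fix their match never gain, in total, more than $\lambda$ times the winning probability that one of them gives up. Recent work shows that a constant $\lambda$ is compatible with Condorcet consistency. That requirement is silent when every team has a loss, and it permits a rule to crown a team that lost all of its matches. The stronger requirements studied in this model are top cycle consistency, dominant sub-tournament consistency, and cover consistency. No rule satisfying any of them was known to be $2$-NM$_\lambda$ for a constant $\lambda$.

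We determine which of the three admit a constant. First, for every $n\ge5$, each cover consistent rule lets some team gain from a fixed match at no cost to its partner, so no value of $\lambda$ suffices. Second, we introduce the $\SBL$ rule, which is monotone, dominant sub-tournament consistent (hence top cycle consistent), and $2$-NM$_{39}$ for every $n$.
\end{abstract}

\section{Introduction}

In a round robin, every two of $n$ teams meet once, and the results form a tournament: a complete graph with each edge directed from the winner to the loser. A tournament rule turns this graph into a lottery over champions. The organizer wants the champion to deserve the title, and wants no team to profit from losing on purpose, whether alone or in agreement with its opponent.

The usual fairness requirement is \emph{Condorcet consistency}: an undefeated team must win. It cannot be combined with full resistance to pairs that maximize their joint winning probability~\cite{AK10,APT09}. Pennock, Schvartzman, and Xue~\cite{PSX24} therefore considered teams that are partly selfish. Such a team throws a match only if the pair gains more than $\lambda$ times what the team itself loses, and a rule that never offers this opportunity is $2$-NM$_\lambda$. Condorcet consistent rules with $\lambda=11$~\cite{PSW25} and with $\lambda=2$~\cite{DLW26} have since been found.

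However, Condorcet consistency constrains very few tournaments. Suppose that three teams beat one another in a cycle and each of them beats everybody else. One expects the champion to be one of these three. The rule of Ding, Li, and Wang~\cite{DLW26} gives positive probability to every team here, including a team without a single win, because it spreads all unassigned probability uniformly.

Pennock et al.~\cite{PSX24} study three requirements that exclude such outcomes. \emph{Top cycle consistency} asks that the champion belong to the smallest group of teams that beats all the others. \emph{Dominant sub-tournament consistency} asks, in addition, that the teams outside this group have no effect on the lottery. \emph{Cover consistency} forbids selecting a team if another team beats both it and everyone it beats. They examine the standard rules with these properties and show that each one needs $\lambda=\Omega(n)$ or fails for every $\lambda$. They also reduce the search for exact guarantees under the first two requirements to a search for asymptotic ones. To our knowledge, two existence questions have remained open:
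\begin{itemize}
\item Is some top cycle consistent rule, or even some dominant sub-tournament consistent rule, $2$-NM$_\lambda$ for a $\lambda$ independent of $n$?
\item Is some cover consistent rule $2$-NM$_\lambda$ for such a $\lambda$, or for any $\lambda$ at all?
\end{itemize}

\subsection{Contribution}

We answer both questions; Table~\ref{tab:summary} summarizes the outcome. The answer to the second is negative in a strong form. A rule is \emph{Pareto non-manipulable} ($2$-PNM) if fixing a match never helps one of its two teams without hurting the other. This is implied by $2$-NM$_\lambda$ for every $\lambda$.

\smallskip
\noindent\textbf{Main Result 1 (Theorem~\ref{thm:cover}).} For $n\ge5$, no cover consistent rule is $2$-PNM. This holds whether or not the rule is monotone or treats teams symmetrically.
\smallskip

\begin{table}[tb]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lccc}
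\toprule
\textbf{Consistency notion} & \textbf{Previous upper bound} & \textbf{This paper} & \textbf{Lower bound}\\
\midrule
Condorcet & $2$~\cite{DLW26} & -- & $1$~\cite{PSX24}\\
Top cycle & no constant known & $\mathbf{39}$ & $1$~\cite{PSX24}\\
Dominant sub-tournament & no constant known & $\mathbf{39}$ & $1$~\cite{PSX24}\\
Cover & none known & \textbf{impossible} & $\boldsymbol{\infty}$\\
\bottomrule
\end{tabular}
\caption{Bounds on the least $\lambda$ for which a monotone $2$-NM$_\lambda$ rule with the given fairness property exists for all $n$. New entries are in bold.}
\label{tab:summary}
\end{table}

The answer to the first question is positive. We start from the key idea of Ding, Li, and Wang~\cite{DLW26}: a team that stands between a strong opponent and victory, its \emph{blocker}, must be paid enough to make throwing that match expensive. Their rule pays each team for the strength of the teams it beats, adds a bonus for blocking a team with a single loss, and uses Landau's inequalities to fit all payments into a fixed budget. The rest of the budget is shared uniformly. That step is nearly immune to manipulation, but it is not available to us. All probability must stay inside the top cycle, which may have any size and which one match can enlarge from three teams to all $n$.

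We therefore pay blockers at every scale and hand the unspent budget from one scale to the next. Landau's inequalities now play a second role: they are nearly tight at the scale of the top cycle. This lets the budget run out in time, although the rule never computes the top cycle.

\smallskip
\noindent\textbf{Main Result 2 (Theorem~\ref{thm:rule}).} The $\SBL$ rule is monotone, dominant sub-tournament consistent, and $2$-NM$_{39}$ for every number of teams.
\smallskip

We do not claim that $39$ is optimal.

\subsection{Related Work}

Altman, Procaccia, and Tennenholtz~\cite{APT09} introduced pairwise manipulation of tournament rules, and Altman and Kleinberg~\cite{AK10} extended it to randomized rules. The latter give monotone, top cycle consistent, $2$-PNM rules. Theorem~\ref{thm:rule} strengthens this from $2$-PNM to a constant $\lambda$, and Theorem~\ref{thm:cover} shows that their fairness guarantee cannot be raised to cover consistency.

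A parallel line of work bounds the additive gain of a coalition. For pairs the optimal bound is $1/3$~\cite{SSW17}. Schvartzman et al.~\cite{SWZZ20} attain it with Randomized King-of-the-Hill, which is cover consistent. Thus cover consistency costs nothing under the additive measure, in contrast to Theorem~\ref{thm:cover}. Further work treats larger coalitions~\cite{DW22,MSS24}, uncertain match outcomes~\cite{DW21}, and multiple prizes~\cite{DFRSW22}.

The closest papers are~\cite{PSX24}, which defines $2$-NM$_\lambda$ and dominant sub-tournament consistency and shows that King-of-the-Hill fails for every $\lambda$, and the two constant-$\lambda$ constructions~\cite{PSW25,DLW26}. The idea of crediting a team for the strength of its defeated opponents comes from those constructions. Comparing two tournaments through a first-step recurrence is the method used for Randomized Death Match in~\cite{DW21,DW22,DLW26}. For tournament solutions in general we refer to~\cite{Las97,Suk21}.

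\section{Preliminaries}

This section introduces the model, the fairness notions, and the two non-manipulability notions. We write $\pos{x}=\max\{x,0\}$.

\begin{definition}[Tournament and rule]
A tournament $T$ on a set $N$ of $n$ teams contains exactly one of the arcs $i\to j$ (``$i$ beats $j$'') and $j\to i$ for each pair of distinct teams. A team that beats $v$ is a \emph{blocker} of $v$, and $\ell_v(T)$ is the number of blockers, or losses, of $v$. A rule $r$ assigns to each tournament $T$ a probability distribution $(r_i(T))_{i\in N}$.
\end{definition}

In~\cite{DLW26} the word blocker refers only to the opponents of teams with one loss. We need it for all teams.

\begin{definition}[Dominance and covering]
A team without losses is a Condorcet winner. A nonempty set $A\subseteq N$ is dominant if each of its members beats every team outside $A$. Dominant sets are nested, and the smallest one is the top cycle. Team $i$ covers team $j$ if $i$ beats $j$ and every team that $j$ beats.
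\end{definition}

\begin{definition}[Fairness]
A rule $r$ is
\begin{enumerate}[label=(\alph*),nosep]
\item Condorcet consistent if it selects a Condorcet winner with probability one;
\item top cycle consistent if $r_i(T)=0$ for every $i$ outside the top cycle;
\item dominant sub-tournament consistent if $r_i(T)=r_i(T[A])$ for every dominant set $A$ and every $i\in A$, where $T[A]$ is the tournament induced on $A$;
\item cover consistent if $r_j(T)=0$ whenever some team covers $j$.
\end{enumerate}
\end{definition}

Each of (c) and (d) implies (b), and (b) implies (a)~\cite{PSX24}. Two tournaments are \emph{$\{i,j\}$-adjacent} if they differ exactly in the match between $i$ and $j$.

\begin{definition}[Non-manipulability]
A rule is monotone if $r_i(T)\ge r_i(T')$ whenever $T,T'$ are $\{i,j\}$-adjacent and $i$ beats $j$ in $T$. It is $2$-NM$_\lambda$ if all $\{i,j\}$-adjacent $T,T'$ satisfy
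\[
r_i(T')+r_j(T')\le r_i(T)+r_j(T)+\lambda\sum_{w\in\{i,j\}}\pos{r_w(T)-r_w(T')}.
\]
It is $2$-PNM if, for all such $T,T'$, the inequality $r_j(T')>r_j(T)$ implies $r_i(T')<r_i(T)$.
\end{definition}

Suppose that $i$ beats $j$ in $T$ and loses to $j$ in the adjacent tournament $T'$. We call
\[
\sigma_i=r_i(T)-r_i(T'),\qquad \sigma_j=r_j(T')-r_j(T)
\]
the \emph{stakes} of the two teams in this match. The joint gain from moving to $T'$ is $\sigma_j-\sigma_i$. Hence a rule is monotone and $2$-NM$_\lambda$ provided that, in every match,
\begin{equation}\label{eq:stakes}
0\le\sigma_j\le(\lambda+1)\sigma_i
\quad\text{and}\quad
0\le\sigma_i\le(\lambda+1)\sigma_j .
\end{equation}

The next example shows that the conflict in Theorem~\ref{thm:cover} first appears at five teams.

\begin{example}[Four teams]
Select the Condorcet winner if there is one, and select uniformly from the top cycle if it has three teams. The only other tournament on four teams has arcs $1\to2\to3\to4\to1$, $1\to3$, and $2\to4$, and its only covered team is $3$. Assign it the probabilities $(\frac49,\frac29,0,\frac13)$. This rule is cover consistent, and it is one of the $2$-NM$_1$ solutions listed in~\cite{PSX24}.
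\end{example}

\section{Loss Counts and Dominant Sets}\label{sec:counts}

We first record how loss counts reveal a dominant set. The inequalities are forms of the easy direction of Landau's theorem~\cite{Lan53}. We will apply them also when a match counts as a loss for both teams. We therefore define a \emph{record} to be a loopless digraph on $N$ with at least one arc between any two teams. Blockers and losses are defined as for tournaments. For a record $G$ and an integer $t\ge1$, let
\[
F_t(G)=\sum_{v\in N}\pos{t-\ell_v(G)},
\qquad
D(t)=\frac{(t+1)(3t+1)}{8}.
\]

\begin{proposition}\label{prop:counts}
Let $G$ be a record and $t\ge1$ an integer.
\begin{enumerate}[label=(\alph*),nosep]
\item At most $2t+1$ teams have at most $t$ losses.
\item $F_t(G)\le t(t+1)/2\le\frac43D(t)$.
\item Suppose that $G$ is a tournament with a dominant set $A$ such that $t<|A|\le\lceil3t/2\rceil$. Then $A$ contains every team with at most $t$ losses and all blockers of such teams, and $F_t(G)\ge D(t)$.
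\end{enumerate}
\end{proposition}

\begin{proof}
Any $x$ teams have at least $\binom x2$ losses in total. If each has at most $t$ losses, then $\binom x2\le xt$, which gives (a). Next, for every integer $x\ge0$,
\begin{equation}\label{eq:landau}
xt-\binom x2=\frac{t(t+1)}2-\frac{(x-t)(x-t-1)}2 .
\end{equation}
If $x$ teams have fewer than $t$ losses, the left side bounds $F_t(G)$ from above. The subtracted term on the right is nonnegative, and $t(t+1)/2=\frac{4t}{3t+1}D(t)$. This proves (b).

For (c), teams outside $A$ have at least $|A|>t$ losses, and blockers of members of $A$ lie in $A$. The members of $A$ have exactly $\binom{|A|}2$ losses in total, so $F_t(G)$ is at least the value of \eqref{eq:landau} at $x=|A|$. Since $1\le x-t\le(t+1)/2$, that value is at least $t(t+1)/2-(t^2-1)/8=D(t)$.
\end{proof}

Thus $F_t$ is never much larger than $D(t)$, and it reaches $D(t)$ when $t$ is slightly below the size of a dominant set. Unlike the top cycle itself, it changes by at most one when a team loses an extra match. Section~\ref{sec:rule} uses it as a stopping signal. Before that, we show that no construction can reach cover consistency.

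\section{An Impossibility for Cover Consistency}\label{sec:cover}

\begin{theorem}\label{thm:cover}
For every $n\ge5$, no cover consistent rule on $n$ teams is $2$-PNM. In particular, none is $2$-NM$_\lambda$ for any $\lambda\ge0$.
\end{theorem}

It suffices to treat $n=5$. For larger $n$, fix five teams, let them beat all other teams, and fix the matches among the others. Those teams are covered, and they do not affect covering among the five. The rule thus induces a cover consistent $2$-PNM rule on five teams.

Assume from now on that $r$ is such a rule. Applying the definition of $2$-PNM in both directions gives the following fact.
\begin{equation}\label{eq:zero}
\text{If $T,T'$ are $\{x,y\}$-adjacent and $r_y(T)=r_y(T')=0$, then $r_x(T)=r_x(T')$.}
\end{equation}

We study tournaments in which a team $h$ has a single blocker $b$. Let $U$ be a tournament on the other three teams, and let $Q$ be a nonempty subset of these teams. Define $T(h,b,U,Q)$ as follows: $b$ beats $h$; $h$ beats all of $U$; the teams in $Q$ beat $b$; and the teams in $U\setminus Q$ lose to $b$.

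\begin{lemma}\label{lem:dead}
In $T(h,b,U,Q)$, every team in $U\setminus Q$ has probability zero. If $Q=\{x,w\}$ and $x\to w$, then $w$ has probability zero as well.
\end{lemma}

\begin{proof}
A team in $U\setminus Q$ beats only members of $U$, so $h$ covers it. Now let $Q=\{x,w\}$ with $x\to w$, and let $y$ be the third team of $U$. If $y\to w$, then $w$ beats only $b$, and $x$ covers $w$. If $w\to y$, reverse this match. Team $y$ has probability zero before and after, so by \eqref{eq:zero} the probability of $w$ is unchanged. After the reversal it is zero.
\end{proof}

The next lemma is the main step. The blocker $b$ can throw and regain matches in a cycle, and it would lose probability on every round if the teams that beat it had any.

\begin{lemma}\label{lem:two}
If $|Q|=2$, every team of $U$ has probability zero in $T(h,b,U,Q)$. Moreover, for fixed $h,b,U$, the probability of $b$ is the same for all $Q$ with $|Q|\in\{1,2\}$.
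\end{lemma}

\begin{proof}
Write $\beta(Q)$ for the probability of $b$ in $T(h,b,U,Q)$. Suppose first that $U$ is a cycle, with $x_{k+1}\to x_k$ for indices modulo $3$. By Lemma~\ref{lem:dead}, team $x_k$ has probability zero both for $Q=\{x_k,x_{k+1}\}$ and for $Q=\{x_{k+1}\}$. Team $x_{k+1}$ has probability zero for $Q=\{x_k\}$. Using \eqref{eq:zero} and $2$-PNM, we obtain
\[
\beta(\{x_k\})\ \ge\ \beta(\{x_k,x_{k+1}\})\ =\ \beta(\{x_{k+1}\}),
\]
with strict inequality if $x_{k+1}$ has positive probability for $Q=\{x_k,x_{k+1}\}$. Chaining over $k=0,1,2$ shows that no inequality is strict. This proves the first claim when $U$ is a cycle.

For general $U$, let $Q=\{x,w\}$ with $x\to w$, and let $y$ be the third team. By Lemma~\ref{lem:dead}, only $x$ can have positive probability. By the same lemma and \eqref{eq:zero}, we may orient the match between $x$ and $y$ as we like without changing that probability.
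\begin{itemize}[nosep]
\item If $w\to y$, choose $y\to x$. Then $U$ is a cycle, so $x$ has probability zero.
\item If $y\to w$, choose $x\to y$. Reversing the match between $x$ and $w$ now turns $U$ into a cycle, where both $x$ and $w$ have probability zero. Before that reversal $w$ also had probability zero, so \eqref{eq:zero} shows that $x$ did too.
\end{itemize}

Finally, for distinct $x,w\in U$, team $w$ has probability zero for both $Q=\{x\}$ and $Q=\{x,w\}$. Hence $\beta(\{x\})=\beta(\{x,w\})$ by \eqref{eq:zero}, and the second claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
Label the teams $a,b,c,d,e$ in any order. Let $C(a,b,c;d,e)$ be the tournament with dominant cycle $a\to b\to c\to a$ and with $d\to e$. Let $T^*$ be obtained from it by letting $d$ beat $c$. We apply Lemma~\ref{lem:two} to $T^*$ in two ways.

First, the only blocker of $a$ is $c$, and the blockers of $c$ are $\{b,d\}$. So $r_a(T^*)+r_c(T^*)=1$. Replacing the set $\{b,d\}$ by $\{b\}$ does not change the probability of $c$, and it yields $C(a,b,c;d,e)$.

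Second, the only blocker of $b$ is $a$, and the blockers of $a$ are $\{c\}$. Replacing the set $\{c\}$ by $\{d\}$ does not change the probability of $a$. It yields $C(a,b,d;c,e)$, since now $a\to b\to d\to a$ and each of these teams beats $c$ and $e$. Therefore
\[
r_c\bigl(C(a,b,c;d,e)\bigr)+r_a\bigl(C(a,b,d;c,e)\bigr)=1 .
\]
Average this identity over all $120$ labelings. Rotating the three labels of a dominant cycle leaves the tournament unchanged, so each term has average at most $1/3$. This gives $1\le2/3$, a contradiction.
\end{proof}

\section{Top Cycle Consistency for \texorpdfstring{$\lambda=39$}{lambda=39}}\label{sec:rule}

Our rule proceeds in stages with growing loss thresholds. Each stage holds two lotteries. The first rewards blockers of the teams within the threshold. The second rewards those teams themselves, and it is certain to produce a winner once the signal $F_t$ reaches $D(t)$.

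\begin{ruledef}[$\SBL$]\label{rule:sbl}
Fix $\eps=1/36$, and let $t_1=1$ and $t_{k+1}=\lceil3t_k/2\rceil$, so that the thresholds are $1,2,3,5,8,12,18,\ldots$. Write $D_k=D(t_k)$. Given a tournament $T$, proceed as follows.
\begin{enumerate}[label=\arabic*.]
\item If $T$ has a Condorcet winner, select it and stop.
\item Otherwise, run stages $k=1,2,\ldots$ until a team is selected. Stage $k$ has two steps.
\begin{enumerate}[label=(\alph*)]
\item \emph{Blocker lottery.} Each team $v$ with $\ell_v(T)\le t_k$ issues $t_k$ tickets. It gives one to each of its blockers and keeps the other $t_k-\ell_v(T)$. At most one ticket is drawn, each with probability $\eps/D_k$, and its holder is selected.
\item \emph{Leader lottery.} If no ticket is drawn, select at most one team, choosing $v$ with probability
\[
\frac{\pos{t_k-\ell_v(T)}}{\max\{F_{t_k}(T),\,D_k\}} .
\]
\end{enumerate}
\end{enumerate}
\end{ruledef}

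\begin{theorem}\label{thm:rule}
The $\SBL$ rule is monotone, dominant sub-tournament consistent, and $2$-NM$_{39}$ for every number of teams.
\end{theorem}

\noindent\emph{Proof overview.}
Fairness follows from Proposition~\ref{prop:counts} (Lemma~\ref{lem:fair}). To compare the two stakes in a match, we pass through the record in which both teams lose it. Each half of the reversal gives one team $v$ an extra loss to its opponent $z$. In a stage where $v$ remains within the threshold, a ticket moves from $v$ to $z$, and the leader lottery changes by a comparable amount. The delicate stage is the one whose threshold $v$ crosses. There all of its tickets vanish, and some of the released probability may return to $v$ (Lemma~\ref{lem:stage}). Since no team takes too large a share of the later stages (Lemma~\ref{lem:shares}), the leader lottery of the next stage absorbs this effect (Lemma~\ref{lem:half}).

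\medskip

\begin{lemma}\label{lem:fair}
In every record, the tickets of any one stage have total probability at most $4/27$. Rule~\ref{rule:sbl} defines a probability distribution on every tournament, and it is dominant sub-tournament consistent.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:counts}(a), the tickets of a stage with threshold $t$ have total probability at most $\eps t(2t+1)/D(t)\le16\eps/3=4/27$. The probabilities in a leader lottery sum to at most one.

Let $A$ be dominant in $T$. The tournaments $T$ and $T[A]$ have the same Condorcet winner if either has one, and then both select it. Otherwise $|A|\ge3$, so $t_k<|A|\le t_{k+1}$ for some $k$. By Proposition~\ref{prop:counts}(c), stages $1,\ldots,k$ involve only members of $A$. These teams have the same blockers in $T$ and in $T[A]$, so the stages are identical in the two tournaments. Also $F_{t_k}\ge D_k$, so the leader lottery of stage $k$ selects a team if it is reached. Hence the rule has the same outcome distribution on $T$ and $T[A]$. Taking $A=N$ shows that it always terminates.
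\end{proof}

Now fix $\{i,j\}$-adjacent tournaments $T,T'$ in which $i$ beats $j$ in $T$, and suppose that neither has a Condorcet winner. Let $M$ be the record that contains both arcs between $i$ and $j$ and agrees with $T$ elsewhere. Choose $K$ with $t_K<n\le t_{K+1}$.

We run stages $1,\ldots,K$ on each record $G\in\{T,T',M\}$, leaving the outcome empty if no team is selected. Let $b_k(G)$ and $y_k(G)$ be the vectors of selection probabilities in the blocker lottery and the leader lottery of stage $k$. Let $B_k(G)$ and $L_k(G)$ be their respective sums. Let $R_k(G)$ be the vector of selection probabilities when the process starts at stage $k$, and let $Y_k(G)$ be this vector when it starts at the leader lottery of stage $k$. Then $R_{K+1}=0$ and
\begin{equation}\label{eq:rec}
R_k=b_k+(1-B_k)Y_k,
\qquad
Y_k=y_k+(1-L_k)R_{k+1}.
\end{equation}
The proof of Lemma~\ref{lem:fair} shows that $R_1(T)=r(T)$ and $R_1(T')=r(T')$. A second subscript denotes a coordinate, as in $R_{k,w}$.

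We need the following bounds on the share of a single team. Their proof is a calculation, given in Appendix~\ref{app:shares}.

\begin{lemma}\label{lem:shares}
Let $G\in\{T,T'\}$ and let $w$ be a team.
\begin{enumerate}[label=(\alph*),nosep]
\item If $K\ge2$, then $y_{2,w}(G)\le9/10$ and $R_{3,w}(G)\le9/10$.
\item Let $3\le k\le K$, $t=t_k$, and $\varphi=\bigl(3t/(3t+10)\bigr)^2$. If $\ell_w(G)\ge2$, then
\[
y_{k,w}(G)\le1-\varphi,\qquad R_{k+1,w}(G)\le1-\varphi,\qquad t\,R_{k,w}(G)\le12\varphi .
\]
\end{enumerate}
\end{lemma}

Let $(G,v,z)$ be either $(T,i,j)$ or $(T',j,i)$. Thus $v$ beats $z$ in $G$, and $M$ arises from $G$ by adding the arc $z\to v$. For $w\in\{i,j\}$, let $u_w$ be the number of losses of $w$ to teams outside $\{i,j\}$. There is no Condorcet winner in $T$ or $T'$, so $u_i,u_j\ge1$. In particular,
\[
\ell_v(G)=u_v,\qquad \ell_v(M)=u_v+1,\qquad \ell_z(G)=\ell_z(M)=u_z+1\ge2 .
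\]
Let $S_k$ be the probability that the process on $M$ reaches stage $k$, so that $S_1=1$ and $S_{k+1}=S_k(1-B_k(M))(1-L_k(M))$. Let $e_w$ be the unit vector of team $w$.

\begin{lemma}\label{lem:stage}
We have $R_1(M)-R_1(G)=\sum_{k=1}^KS_k\Delta_k$, where the vectors $\Delta_k$ satisfy the following.
\begin{enumerate}[label=(\alph*)]
\item If $t_k<u_v$, then $\Delta_k=0$.
\item If $t_k=u_v$, then on the coordinates $v$ and $z$,
\[
\Delta_k=\frac{\eps t_k}{D_k}\Bigl(y_k(G)+(1-L_k(M))R_{k+1}(G)\Bigr).
\]
\item If $t_k>u_v$, then
\[
\Delta_k=\frac1{D_k}\Bigl(\eps(e_z-e_v)+\theta_k(Z_k-e_v)\Bigr),
\]
where $Z_k$ is a convex combination of $y_k(G)$ and $R_{k+1}(G)$, and
\[
\theta_k=\frac{(1-B_k(M))\,D_k}{\max\{F_{t_k}(M),D_k\}}\in\Bigl[\frac{23}{36},\,1\Bigr].
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For any quantity $X$, write $\delta X=X(M)-X(G)$. Subtracting the recurrences \eqref{eq:rec} for $G$ from those for $M$ gives
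\[
\delta R_k=\Delta_k+(1-B_k(M))(1-L_k(M))\,\delta R_{k+1},
\]
where
\begin{equation}\label{eq:delta}
\Delta_k=\bigl(\delta b_k-\delta B_k\,Y_k(G)\bigr)+(1-B_k(M))\bigl(\delta y_k-\delta L_k\,R_{k+1}(G)\bigr).
\end{equation}
Unrolling this recurrence gives the stated sum. Only the blockers of $v$ differ between $G$ and $M$, so it remains to follow the tickets issued by $v$ and its weight in the leader lottery.

\smallskip
\noindent\emph{Case (a).} Team $v$ issues no tickets and has weight zero in both records. Nothing changes.

\smallskip
\noindent\emph{Case (b).} Team $v$ has weight zero in both leader lotteries, so $\delta y_k=0$ and $\delta L_k=0$. In $G$ it issues $t_k$ tickets, all held by its blockers, which include neither $v$ nor $z$. In $M$ it issues none. Thus $\delta b_k$ vanishes on $v$ and $z$, and $\delta B_k=-\eps t_k/D_k$. Substituting into \eqref{eq:delta} and expanding $Y_k(G)$ gives the claim.

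\smallskip
\noindent\emph{Case (c).} Team $v$ issues $t_k$ tickets in both records, and one of them passes from $v$ to $z$. Thus $\delta b_k=\eps(e_z-e_v)/D_k$ and $\delta B_k=0$. The weight of $v$ in the leader lottery falls by one. Let $W$ and $W'$ be the denominators of that lottery in $G$ and $M$, and let $\alpha=W-W'\in[0,1]$. Then
\[
\delta y_k=\frac{\alpha\,y_k(G)-e_v}{W'},
\qquad
\delta L_k=\frac{\alpha L_k(G)-1}{W'}=\frac{\alpha-1}{W'} .
\]
The last equality holds because $\alpha>0$ forces $F_{t_k}(G)>D_k$, and then $L_k(G)=1$. This proves the formula with $Z_k=\alpha\,y_k(G)+(1-\alpha)R_{k+1}(G)$. Finally, $\theta_k\ge\frac{23}{27}\cdot\frac34=\frac{23}{36}$ by Lemma~\ref{lem:fair} and Proposition~\ref{prop:counts}(b).
\end{proof}

For $w\in\{i,j\}$, define the \emph{price} of $w$ by
\[
P_w=\sum_{k\le K:\ t_k>u_w}\frac{S_k}{D_k}.
\]
The weights $S_k$ come from $M$, so both halves of the reversal use the same prices. The next lemma bounds the loss of $v$ and the gain of $z$ in these units.

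\begin{lemma}\label{lem:half}
For both choices of $(G,v,z)$,
\begin{align*}
\eps P_v&\le r_v(G)-R_{1,v}(M)\le(1+\eps)P_v,\\
\eps P_v&\le R_{1,z}(M)-r_z(G)\le(1+\eps)P_v+\tfrac83\eps P_z .
\end{align*}
\end{lemma}

\begin{proof}
Suppose that $t_q=u_v$ for some stage $q\le K$. We split the term in Lemma~\ref{lem:stage}(b) into its two summands. The first is zero on $v$, since $y_{q,v}(G)=0$. On $z$ it contributes
\[
E=\frac{S_q}{D_q}\,\eps\,t_q\,y_{q,z}(G).
\]
If $E>0$, then $u_z<t_q$, so $S_q/D_q$ is one of the terms of $P_z$. Also $t_q\,y_{q,z}(G)\le t_q^2/D_q\le8/3$. Hence $0\le E\le\frac83\eps P_z$.

The second summand is zero if $q=K$. Otherwise we charge it to stage $q+1$. After multiplication by $S_q$, it equals $(S_{q+1}/D_{q+1})\,c_{q+1}R_{q+1}(G)$, where
\[
c_{q+1}=\frac{\eps\,t_q\,D_{q+1}}{(1-B_q(M))\,D_q}.
\]
Put $c_k=0$ for all other $k$. If no such stage $q$ exists, put $E=0$ and $c_k=0$ for all $k$. Lemma~\ref{lem:stage} now gives
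\begin{align*}
r_v(G)-R_{1,v}(M)&=\sum_{k\le K:\ t_k>u_v}\frac{S_k}{D_k}\Bigl(\eps+\bigl[\theta_k(1-Z_{k,v})-c_kR_{k,v}(G)\bigr]\Bigr),\\
R_{1,z}(M)-r_z(G)&=\sum_{k\le K:\ t_k>u_v}\frac{S_k}{D_k}\Bigl(\eps+\bigl[\theta_kZ_{k,z}+c_kR_{k,z}(G)\bigr]\Bigr)+E .
\end{align*}
It suffices to show that both square brackets lie in $[0,1]$. This is clear when $c_k=0$. For $k=q+1$, it is enough to find $\varphi\in[0,1]$ such that
\begin{equation}\label{eq:phi}
Z_{k,w}\le1-\varphi
\quad\text{and}\quad
c_kR_{k,w}(G)\le\theta_k\varphi
\qquad\text{for }w\in\{v,z\}.
\end{equation}
Indeed, the first bracket is then at least $\theta_k\varphi-\theta_k\varphi=0$, and the second is at most $\theta_k(1-\varphi)+\theta_k\varphi\le1$. The other two bounds are immediate.

\smallskip
\noindent\emph{Case 1: $k=2$.} Take $\varphi=1/10$. Lemma~\ref{lem:shares}(a) gives the first part of \eqref{eq:phi}. We have $D_1=1$, $D_2=21/8$, and $B_1(M)\le3\eps=1/12$, so $c_2\le7/88<0.08$. Moreover, $F_2(M)=F_2(G)-1\le2<D_2$, so $\theta_2=1-B_2(M)\ge23/27$. Thus $\theta_2\varphi>0.08$, which gives the second part.

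\smallskip
\noindent\emph{Case 2: $k\ge3$.} Write $s=t_{k-1}$ and $t=t_k$, and take $\varphi$ from Lemma~\ref{lem:shares}(b). That lemma applies to both teams, since $\ell_v(G)=s\ge2$ and $\ell_z(G)\ge2$. It gives the first part of \eqref{eq:phi}. From $t+1\le\frac32(s+1)$ and $s(3t+1)\le t(3s+1)$ we get $sD(t)/D(s)\le3t/2$. Therefore
\[
c_k\le\frac1{36}\cdot\frac{27}{23}\cdot\frac{3t}2\le\frac t{20},
\qquad\text{and so}\qquad
c_kR_{k,w}(G)\le\frac35\varphi\le\frac{23}{36}\varphi\le\theta_k\varphi . \qedhere
\]
\end{proof}

It remains to add the two halves and to treat Condorcet winners.

\begin{proof}[Proof of Theorem~\ref{thm:rule}]
Fairness is Lemma~\ref{lem:fair}. We verify \eqref{eq:stakes} with $\lambda+1=40$ for $\{i,j\}$-adjacent $T,T'$ in which $i$ beats $j$ in $T$.

Suppose first that neither tournament has a Condorcet winner. Write
\[
\sigma_i=\bigl(r_i(T)-R_{1,i}(M)\bigr)+\bigl(R_{1,i}(M)-r_i(T')\bigr).
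\]
Apply the first line of Lemma~\ref{lem:half} with $(G,v,z)=(T,i,j)$, and its second line with $(G,v,z)=(T',j,i)$. With $P=P_i+P_j$, this yields
\[
\frac P{36}=\eps P\ \le\ \sigma_i\ \le\ \Bigl(1+\frac{11}3\eps\Bigr)P\ \le\ \frac{40P}{36}.
\]
By symmetry the same bounds hold for $\sigma_j$, and \eqref{eq:stakes} follows.

If a team outside $\{i,j\}$ is a Condorcet winner of one tournament, it is a Condorcet winner of both, and both stakes are zero. If $i$ is the Condorcet winner of $T$ and $j$ is that of $T'$, both stakes are one. In the remaining case we may assume by symmetry that $j$ is the Condorcet winner of $T'$ and that $T$ has none. Then $i$ is the only blocker of $j$ in $T$, so it holds the ticket that $j$ issues in stage $1$. Hence $\sigma_i=r_i(T)\ge\eps/D_1=1/36$, while $\sigma_j=1-r_j(T)$ lies between $\sigma_i$ and $1$. Thus \eqref{eq:stakes} holds here as well.
\end{proof}

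\section{Conclusion}

We have determined which fairness notions in the hierarchy of~\cite{PSX24} are compatible with a constant degree of selfishness. Top cycle consistency and dominant sub-tournament consistency are compatible, through an explicit monotone rule with $O(\log n)$ stages. Cover consistency is incompatible from five teams on, however selfish the teams are. The impossibility applies to every rule whose winners lie in the uncovered set, including maximal lotteries and all lotteries over the Banks set.

Several questions remain. The best $\lambda$ under top cycle consistency lies between $1$ and $39$, and we do not know whether it exceeds the best $\lambda$ under Condorcet consistency. Our rule also relies on the coalition being a pair: when a team crosses a threshold, its other blockers lose their tickets, and our analysis does not control that loss. Finally, one may ask how small the total probability of covered teams can be made for a given $\lambda$.

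\section*{AI Disclosure}
This paper, including its proofs, was produced by an AI system. The calculations were done without computer verification.

\appendix

\section{Missing Proof for Section~\ref{sec:rule}}\label{app:shares}

\begin{proof}[Proof of Lemma~\ref{lem:shares}]
We omit $G$ from the notation. Suppose that $w$ has at least $m$ losses, where $m\in\{1,2\}$, and consider a stage $k$ with $t=t_k\ge2$. Team $w$ holds at most $t-1$ of its own tickets and at most one ticket of each other issuer. By Proposition~\ref{prop:counts}(a), it holds at most $3t$ tickets. Its probability in the leader lottery is at most $(t-m)/D(t)$. Let $p_k$ be the probability that $w$ is selected in stage $k$, given that this stage is reached. Then
\begin{equation}\label{eq:s}
\max\{p_k,\,y_{k,w}\}\ \le\ s_m(t):=\frac{t-m+3\eps t}{D(t)}=\frac{26t-24m}{3(t+1)(3t+1)} .
\end{equation}
The process continues past stage $k$ with conditional probability at most $1-p_k$. Hence
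\begin{equation}\label{eq:survive}
1-R_{k,w}\ \ge\ (1-p_k)(1-R_{k+1,w}).
\end{equation}

\smallskip
\noindent\textbf{Part (a).} Every team has a loss, so $y_{2,w}\le1/D_2=8/21$. At the thresholds $3,5,8,12$, the values of $s_1$ are at most $0.45$, $0.37$, $0.28$, $0.20$, respectively. The later thresholds start at $18$ and grow by a factor of at least $3/2$. Since $s_1(t)\le26/(9t)$, their values of $s_1$ sum to at most $\frac{26}9\cdot\frac3{18}<0.49$. Iterating \eqref{eq:survive} therefore gives
\[
1-R_{3,w}\ \ge\ 0.55\cdot0.63\cdot0.72\cdot0.80\cdot0.51\ >\ \frac1{10}.
\]

\smallskip
\noindent\textbf{Part (b).} Let $\psi(t)=\bigl(t/(t+5)\bigr)^2$. This function is increasing, and $\varphi=\psi(3t/2)$. We claim that, for $t\ge3$,
\begin{equation}\label{eq:psi}
1-s_2(t)\ \ge\ \frac{\psi(t)}{\psi(3t/2)}=\Bigl(\frac{3t+10}{3t+15}\Bigr)^2 .
\end{equation}
After clearing denominators, the claim reads
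\[
3(26t-48)(t+5)^2\le(3t^2+4t+1)(30t+125),
\]
which is $12t^3-141t^2+20t+3725\ge0$. This holds because the minimum of $12t^3-141t^2$ over $t\ge0$ is attained at $t=47/6$ and exceeds $-2900$.

We have $R_{K+1}=0$ and $t_{k+1}\ge3t_k/2$. Downward induction using \eqref{eq:s}, \eqref{eq:survive}, and \eqref{eq:psi} therefore shows that
\[
1-R_{k,w}\ge\psi(t_k)\qquad\text{for }3\le k\le K+1 .
\]
In particular, $R_{k+1,w}\le1-\psi(t_{k+1})\le1-\varphi$. Next, $(3t+10)/(3t+15)\ge3t/(3t+10)$, so \eqref{eq:s} and \eqref{eq:psi} give $y_{k,w}\le s_2(t)\le1-\varphi$. Finally,
\[
t\,R_{k,w}\ \le\ t\bigl(1-\psi(t)\bigr)=\frac{t(10t+25)}{(t+5)^2}\ \le\ \frac{108t^2}{(3t+10)^2}=12\varphi .
\]
The last inequality is equivalent to $18t^3+255t^2+200t-2500\ge0$. The left side equals $881$ at $t=3$ and increases with $t$.
\end{proof}

\end{document}
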